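\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\HBU}{\mathsf{HBU}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ACAo}{\mathsf{ACA}_0^{\omega}}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rst}{{\upharpoonright}}

\begin{document}
\title{On the Cousin lemma in uncountably many dimensions}
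\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \emph{Cousin lemma} for the space $\R^T$ of all paths. This partition theorem is the basis of the \emph{gauge integral} approach to Feynman's path integral, and thereby of an argument by Normann and Sanders that physics needs strong axioms. We show that the lemma, as stated in the literature, is \emph{false} for every uncountable $T$. A natural weakening is true, but it is equivalent to the full Axiom of Choice. When $T$ is an interval, this weakening has exactly the consistency strength of \emph{full second-order arithmetic}, over a base theory as weak as Peano arithmetic. Finally, there are two natural ways of restricting gauges so that partitions exist, and neither yields the path integral. For every non-constant continuous potential and every such gauge, the Riemann sums are \emph{unbounded}, unless time is purely imaginary.
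\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactness: covers and partitions}
On the unit interval, a finite cover by intervals is easily trimmed into a partition. The \emph{Heine-Borel theorem}, which provides finite covers, and the \emph{Cousin lemma}, which provides partitions that are fine for a given gauge, are therefore usually treated as one theorem. Normann and Sanders \cite{NS} showed that this theorem, called $\HBU$, is provable from Kleene's quantifier $\exists^3$ and countable choice, but not from functionals deciding $\Pi^1_k$-formulas. They also showed that it is equivalent to basic properties of the gauge integral on $[0,1]$.

Their leading motivation is the path integral, which lives on the uncountable product $\R^T$ with $T$ an interval of time. We show that covers and partitions part ways in this setting. Finite covers always exist, while the existence of partitions is either false or of great logical strength, depending on one quantifier. Where partitions do exist, the Riemann sums of the path integral diverge.

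\subsection{Mathematical and foundational motivations}

\subsubsection{Mathematical motivations}
By a theorem of Cameron \cite{Cam}, the path integral is not an integral against a complex measure. Henstock \cite{Hen} proposed to avoid this obstacle by means of non-absolutely convergent Riemann sums. Muldowney developed the proposal in two monographs \cite{Mu87,Mu12}, and it remains in use \cite{NJ,GM,Mu25}.

The theory needs a Cousin lemma for $\R^T$: \emph{every gauge has a fine division}. This statement is Theorem~1 in \cite{NJ}, where it is credited to \cite[Theorem 4]{Mu12}; see also \cite{HMS} and \cite[\S3]{GM}. The theory also needs Feynman's integrand to be integrable, which appears as a hypothesis in \cite[Theorem 2]{NJ}. We decide both matters in the negative.

\subsubsection{Foundational motivations}
Two questions arise from \cite{NS}. The first concerns the G\"odel hierarchy. The sense in which $\HBU$ requires second-order arithmetic $\Z_2$ is an unprovability result, and it gives no lower bound on consistency strength. For comparison, the Cousin lemma for Borel gauges is provable in $\ATR_0$ with some extra induction \cite{BDG}, and a realiser for $\HBU$ need not compute the Suslin functional \cite{NS2}. \emph{Is there a form of the Cousin lemma that really has the strength of $\Z_2$?} Feferman's projection axiom is known to reach this level (see \cite{NS3}), but it is itself a comprehension principle.

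The second question concerns Feferman's thesis that scientifically applicable mathematics needs no more than the strength of Peano arithmetic \cite{Fef}. In \cite[\S3.3]{NS} the thesis is challenged on the ground that the gauge integral formalises the path integral directly and in real time. \emph{Does it?}

\subsection{Overview of main results}
Definitions are in Section \ref{prelim}. A gauge on $\R^T$ tells each tag $x$ which finite set $L(x)$ of coordinates a cell must restrict. It also says how short the sides of the cell must be, and this bound $\delta(x,N)$ may depend on the set $N$ of coordinates that the cell does restrict.

\begin{mainthm}\label{A}
Every gauge on $\R^T$ has a fine division if and only if $T$ is countable. When $T$ is an interval, $\ACAo$ proves that there is a gauge without fine divisions.
\end{mainthm}

With this notion of gauge, every integrand on path space is thus integrable to every value. Now let $\CL(T)$ be the Cousin lemma in which the bound on the sides does not depend on $N$ (Definition \ref{CLdef}).

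\begin{mainthm}\label{B}~
\begin{enumerate}
\item[(i)] Over $\ZF$, the statement $(\forall T)\CL(T)$ is equivalent to the Axiom of Choice.
\item[(ii)] The systems $\ACAo+\CL((0,1))$ and $\Z_2$ prove the same $\Pi^1_2$-sentences.
\end{enumerate}
\end{mainthm}

By contrast, the Heine-Borel theorem for the same spaces is equivalent to the prime ideal theorem, which is strictly weaker than the Axiom of Choice (see \cite{Jech}).

Theorem \ref{A} suggests two repairs. One may confine the sets $L(x)$ to a countable set (\emph{countable} gauges), or remove the dependence on $N$ (\emph{coordinatewise} gauges). Restrictions of these kinds occur in \cite{Mu87} and \cite{Mu18} respectively. In the next theorem, $z=i$ is real time and $z=1$ is imaginary time.

\begin{mainthm}\label{C}
Let $V:\R\to\R$ be continuous and non-constant, and let $z\neq0$ satisfy $\re z\geq0$. Every countable or coordinatewise gauge has fine divisions. If $z$ is not real, then for every such gauge the Riemann sums of the Feynman integrand $\varphi_{z,V}$ are unbounded. If $z$ is real and $V$ is bounded below, then $\varphi_{z,V}$ is integrable, and constant gauges suffice.
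\end{mainthm}

The positive parts of Theorems \ref{A} and \ref{C} are essentially known. Divisions of countable products go back to \cite{Hen,HMS}, and the case of real $z$ is the Feynman-Kac formula (compare \cite{Mu87}). We prove them for completeness. To our knowledge, the other statements are new. Theorems \ref{A} and \ref{B} are proved in Section \ref{mainI}, and Theorem \ref{C} in Section \ref{mainII}.

\section{Preliminaries}\label{prelim}

\subsection{The gauge integral on path space}
We work in $\ZFC$ unless stated otherwise, and follow \cite[\S2]{NJ}. Put $\Rb=[-\infty,\infty]$.

\begin{defi}[Cells]~
\begin{enumerate}
\item[(i)] A \emph{side} is an interval $(a,b]$, $(-\infty,b]$ or $(a,\infty)$, with $a<b$ real.\footnote{In \cite{NJ}, $\R$ is also listed as a side, but it falls under none of the clauses defining fineness.} For $v\in\Rb$ and $r>0$, these are \emph{$(v,r)$-sides} if, respectively, $v\in\{a,b\}$ and $b-a<r$; $v=-\infty$ and $b<-1/r$; $v=\infty$ and $a>1/r$.
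\item[(ii)] For finite $N\subseteq T$ and sides $I_t$, the set $I=I[N]=\{y\in\R^T:(\forall t\in N)(y(t)\in I_t)\}$ is a \emph{cell}. For $t\notin N$, the cell $I\times J$ has the further side $J$ at $t$.
\item[(iii)] Let $|I|$ be the product of the lengths of the bounded sides of $I$. Thus unbounded sides count as $1$.
\item[(iv)] A \emph{node} is an element $u\in\Rb^N$ with $N\subseteq T$ finite. It is \emph{real} if $u\in\R^N$. A \emph{$(u,r)$-cell} is a cell $I[N]$ such that each $I_t$ is a $(u(t),r)$-side.
\end{enumerate}
\end{defi}

\begin{defi}[Gauges]~
\begin{enumerate}
\item[(i)] A \emph{gauge} assigns to each $x\in\Rb^T$ a finite set $L(x)\subseteq T$, and a number $\delta(x,N)>0$ for each finite $N\subseteq T$. The pair $(x,I[N])$ is \emph{fine} if $L(x)\subseteq N$ and $I$ is an $(x\rst N,\delta(x,N))$-cell.
\item[(ii)] A gauge is \emph{countable} if $\bigcup_xL(x)$ is countable.
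\item[(iii)] A \emph{coordinatewise gauge} assigns instead $L(x)$ and numbers $\delta(x,t)>0$ for $t\in T$. Here $(x,I[N])$ is fine if $L(x)\subseteq N$ and each $I_t$ is an $(x(t),\delta(x,t))$-side.
\item[(iv)] A \emph{fine division} of $E\subseteq\R^T$ is a finite set of fine pairs whose cells partition $E$. The default is $E=\R^T$.
\item[(v)] The \emph{Riemann sum} of a function $\varphi$ over a division is the sum of the values $\varphi(x,I)$. We call $\varphi$ \emph{integrable} to $A$, for a class of gauges, if for each $\varepsilon>0$ there is a gauge in the class such that all Riemann sums over fine divisions are within $\varepsilon$ of $A$.
\end{enumerate}
\end{defi}

\begin{defi}[$\CL(T)$]\label{CLdef}
Let $\C$ be a set of cells. Suppose that for every $x\in\Rb^T$ there are a finite $L\subseteq T$ and $r>0$ such that $\C$ contains all $(x\rst N,r)$-cells with $N\supseteq L$. Then $\R^T$ is a finite disjoint union of members of $\C$.
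\end{defi}

When $T$ is a singleton, $\CL(T)$ is the usual Cousin lemma. We use two one-dimensional facts from \cite{Bar}. For any $r:\Rb\to(0,\infty)$, the line and each side can be partitioned into finitely many $(v,r(v))$-sides. Moreover, the gauge integral of a bounded Borel function on a bounded interval exists and equals its Lebesgue integral.

\subsection{The Feynman integrand}
Let $T=(0,\tau)$ and fix end points $a_0,a_1\in\R$, a continuous $V:\R\to\R$, and $z\neq0$ with $\re z\geq0$. Using the principal square root, put
\[
g_\Delta(y)=(2\pi z\Delta)^{-1/2}e^{-y^2/(2z\Delta)}\qquad(\Delta>0).
\]
For $N=\{t_1<\dots<t_n\}$ and $u\in\R^N$, write $t_0=0$, $t_{n+1}=\tau$, $\Delta_j=t_{j+1}-t_j$, $u_0=a_0$, $u_j=u(t_j)$ and $u_{n+1}=a_1$. Define
\[
g(u)=\prod_{j=0}^ng_{\Delta_j}(u_{j+1}-u_j),\qquad F(u)=\exp\Big(-z\sum_{j=0}^n\Delta_jV(u_j)\Big).
\]
For a cell $I[N]$ with bounded sides, let $G(I)$ be the integral of $g$ over $\prod_{t\in N}I_t$. The \emph{Feynman integrand} is
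\[
\varphi_{z,V}(x,I[N])=F(x\rst N)\,G(I)
\]
if $x\rst N$ is real, and $0$ otherwise. For $z=i$, its density $F\cdot g$ is Feynman's normalised exponential of the discretised action.

Suppose $z$ is not real. If $\re z=0$, then $|g_\Delta|$ is the constant $(2\pi|z|\Delta)^{-1/2}$. If $\re z>0$, then
\begin{equation}\label{abs}
|g_\Delta|=\chi\, g^*_\Delta,\qquad\text{where }\chi=(|z|/\re z)^{1/2}>1
\end{equation}
and $g_\Delta^*$ is the centred Gaussian probability density of variance $\Delta|z|^2/\re z$.

\subsection{The framework of Reverse Mathematics}
Kohlenbach's base theory $\RCAo$ is as in \cite{Koh} and \cite[\S2]{NS}. The system $\ACAo$ adds Feferman's search operator $\mu$, and has the same first-order theorems as Peano arithmetic. Sets of reals are given by characteristic functions of type two. We call a relation \emph{decidable} if it has such a characteristic function. Given $\mu$, decidable relations are closed under number quantifiers. Cells in $\R^{(0,1)}$ are finite tuples of reals, so $\CL((0,1))$ is a third-order sentence. We use the following two known facts.
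\begin{enumerate}
\item[(F1)] In any model of $\Z_2$, the sets constructible from a given set $X$ form an $\omega$-submodel of $\Z_2$ containing $X$. This submodel has a definable linear order of its sets such that every non-empty definable class has a least element and the predecessors of any set are enumerated by a single set \cite[VII.4--5]{Sim}.
\item[(F2)] Every model of $\Z_2$ expands to a model of $\ACAo$ with the same numbers and sets, in which the objects of type two are the functionals definable with parameters. This is the term model construction of \cite[Ch.~2]{Hun}. One takes closed terms over the definable functionals modulo extensional equality, and by normalisation no new objects of type at most two arise.
\end{enumerate}

\section{Main results I}\label{mainI}

\subsection{The Cousin lemma fails on path space}
We construct an additive function of cells that has total mass one and vanishes on all fine cells. Fix a real \emph{label} $c(M)$ for each non-empty finite $M\subseteq T$. A \emph{flag} in a finite set $N\subseteq T$ is a sequence
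\[
\emptyset=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_k=N.
\]
Its \emph{blocks} are the sets $M_j\setminus M_{j-1}$ and its \emph{sign} is $(-1)^{|N|-k}$. Its \emph{point} is the $u\in\R^N$ with value $c(M_j)$ on the $j$-th block. Let $K_N$ be the finite set of all such points. Let $H_N$ be the signed measure on $\R^N$ obtained by adding, for each flag, its sign times the unit mass at its point. In particular, $H_\emptyset$ has mass one.

\begin{lem}\label{cons}
For $t\in N$, the projection of $H_N$ to $\R^{N\setminus\{t\}}$ is $H_{N\setminus\{t\}}$.
\end{lem}
\begin{proof}
Flags with last block $\{t\}$ correspond bijectively to flags in $N\setminus\{t\}$. This correspondence preserves signs and restricts points.

The other flags cancel in pairs. Suppose $t$ lies in the $j$-th block. If this block is $\{t\}$, then $j<k$, and we delete $M_j$. If the block is larger, we insert $M_{j-1}\cup\{t\}$ before $M_j$. These two operations are mutually inverse. They reverse the sign and change the point only at the coordinate $t$.
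\end{proof}

\begin{lem}\label{nodiv}
Suppose $L$ is such that $x\rst N\notin K_N$ for all $x\in\Rb^T$ and all finite $N\supseteq L(x)$. Then there is $\delta$ such that $(L,\delta)$ has no fine division.
\end{lem}
\begin{proof}
Since $K_N$ is finite, for $N\supseteq L(x)$ we can take $\delta(x,N)$ so small that the sides of every $(x\rst N,\delta(x,N))$-cell span a box missing $K_N$. Put $H(I[N])=H_N(\prod_{t\in N}I_t)$. Then $H$ vanishes on all fine cells. Given a partition of $\R^T$ into cells $I^i[N_i]$, let $N=\bigcup_iN_i$. By Lemma \ref{cons}, $\sum_iH(I^i)=H_N(\R^N)=1$. Hence some cell of the partition is not fine.
\end{proof}

\begin{thm}\label{false}
If $T$ is uncountable, some gauge on $\R^T$ has no fine division.
\end{thm}
\begin{proof}
Take $c(M)=|M|$. The values of a point in $K_N$ are positive integers, and the value $n$ occurs at most $n$ times. Since $T$ is uncountable, each $x\in\Rb^T$ violates one of these two conditions. Let $L(x)$ be a finite set on which it does so, and apply Lemma \ref{nodiv}.
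\end{proof}

For an interval, the counterexample can be made explicit.

\begin{thm}[$\ACAo$]\label{false2}
Some gauge on $\R^{(0,\tau)}$ has no fine division.
\end{thm}
\begin{proof}
Let $c(M)$ be a real whose digits code $|M|$ and the binary expansions of the elements of $M$ in increasing order. For $v\in\Rb$, let $M_v$ be the set with label $v$, or $\emptyset$ if there is none. Both maps are definable from $\mu$. If $u\in K_N$ and $s,t\in N$, then $M_{u(s)}$ and $M_{u(t)}$ belong to one flag and contain $s$ and $t$ respectively. Hence $s\in M_{u(t)}$ or $t\in M_{u(s)}$.

Given $x$, put $s_n=\tau/(n+2)$. Cantor's diagonal procedure gives $t\in(0,\tau)$ outside $\bigcup_nM_{x(s_n)}$. Let $n$ be least with $s_n\notin M_{x(t)}$, and put $L(x)=\{s_n,t\}$. Then $x\rst N\notin K_N$ for all $N\supseteq L(x)$. A suitable $\delta(x,N)$ of the form $2^{-k}$ is found by $\mu$, and the rest of the proof of Lemma \ref{nodiv} is finite combinatorics.
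\end{proof}

Since $\Rb^T$ is compact, finitely many fine cells always \emph{cover} $\R^T$. What fails is the removal of overlaps: cutting a cell along a new coordinate enlarges $N$, and so changes $\delta(x,N)$.

\subsection{Two forms that survive}
We begin with countable gauges, and set up the proof so that it can be reused in Section \ref{mainII}. Given a countable gauge, call a node $u\in\Rb^N$ \emph{ripe} if $u=x\rst N$ for some $x$ with $L(x)\subseteq N$.

\begin{lem}\label{ripe}
Let $\mathcal X$ be a non-empty set of nodes. Suppose that for all $u\in\mathcal X$ and $t\in T$, some extension of $u$ in $\mathcal X$ has $t$ in its domain. Then $\mathcal X$ contains a ripe node.
\end{lem}
\begin{proof}
Choose $u_0\subseteq u_1\subseteq\dots$ in $\mathcal X$ whose domains together contain the countable set $\bigcup_xL(x)$. Let $x\in\Rb^T$ extend all $u_n$. Then $L(x)\subseteq\dom u_n$ for large $n$.
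\end{proof}

A function $f$ from cells to $(-\infty,\infty]$ is \emph{subadditive} if $f(I)\leq\sum_if(I^i)$ whenever finitely many cells $I^i$ partition the cell $I$. Its \emph{upper density} at a node $u$ is
\[
Df(u)=\lim_{r\to0}\ \sup\{f(I)/|I|: I\text{ is a $(u,r)$-cell}\}.
\]
In particular, $Df(\emptyset)=f(\R^T)$.

\begin{lem}\label{fatou}
Let $f$ be subadditive, let $u$ be a node, and let $t\notin\dom u$. Write $(u,v)$ for the extension of $u$ with value $v$ at $t$.
\begin{enumerate}
\item[(i)] If $Df(u,v)<\infty$ for all $v\in\Rb$, then $Df(u)<\infty$.
\item[(ii)] Let $\psi:\R\to\R$ be Borel and locally bounded. If $Df(u,v)\leq\psi(v)$ for all $v\in\R$ and $Df(u,\pm\infty)\leq0$, then
$Df(u)\leq\liminf_{R\to\infty}\int_{-R}^R\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $h:\Rb\to\R$ satisfies $Df(u,v)<h(v)$ for all $v$. Choose $r(v)>0$ such that $f\leq h(v)|\cdot|$ on all $((u,v),r(v))$-cells. Consider any partition of $\R$ into $(v_j,r(v_j))$-sides $J_j$. Every $(u,\min_jr(v_j))$-cell $I$ satisfies $f(I)\leq\sum_jf(I\times J_j)\leq|I|\sum_jh(v_j)|J_j|$. Hence
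\[
\textstyle Df(u)\leq\sum_jh(v_j)|J_j|.
\]
This proves (i). For (ii), take $h(v)=\psi(v)+\varepsilon e^{-|v|}$ for real $v$, and $h(\pm\infty)=\varepsilon$. For every large $R$ we may use the sides $(-\infty,-R]$ and $(R,\infty)$, together with a partition of $(-R,R]$ whose Riemann sum for $h$ is within $\varepsilon$ of the integral. This gives $Df(u)\leq\int_{-R}^R\psi+5\varepsilon$.
\end{proof}

\begin{thm}\label{ctble}
Every countable gauge has a fine division.
\end{thm}
\begin{proof}
Let $f(I)=0$ if $I$ has a fine division, and $f(I)=\infty$ otherwise. Then $f$ is subadditive, and $Df(u)=0$ for ripe $u$. If the set $\{u:Df(u)=\infty\}$ were non-empty, it would contain a ripe node by Lemmas \ref{fatou}(i) and \ref{ripe}. Hence $f(\R^T)=Df(\emptyset)<\infty$.
\end{proof}

Theorems \ref{false}, \ref{false2} and \ref{ctble} prove Theorem \ref{A}. For $\CL(T)$, we apply the classical supremum proof of the Heine-Borel theorem one coordinate at a time.

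\begin{thm}[$\ZF$]\label{wo}
If $T$ can be well-ordered, then $\CL(T)$ holds.
\end{thm}
\begin{proof}
Call a cell \emph{divisible} if it is a finite disjoint union of members of $\C$, and suppose $\R^T$ is not divisible. For $A\subseteq T$, call $x\in\Rb^A$ \emph{obstructed} if for all finite $L\subseteq A$ and all $r>0$, some $(x\rst N,r)$-cell with $L\subseteq N\subseteq A$ is not divisible. The empty function is obstructed, and so is the union of a chain of obstructed functions.

Let $x\in\Rb^A$ be obstructed and let $t\notin A$. Call an interval $J$ \emph{good} if there are a finite $L\subseteq A$ and $r>0$ such that $I\times J$ is divisible for all $(x\rst N,r)$-cells $I$ with $L\subseteq N\subseteq A$. The union of two adjacent good intervals is good, while $\R$ is not good. Put
\[
v=\sup\{b\in\R:(-\infty,b]\text{ is good}\},\qquad\text{where }\sup\emptyset=-\infty.
\]
We claim that the extension of $x$ with value $v$ at $t$ is obstructed. If not, there is $r>0$ such that all $(v,r)$-sides are good. If $v=-\infty$, this contradicts the definition of $v$. If $v$ is real, then $(-\infty,v+r/2]$ is good, again a contradiction. If $v=\infty$, then $\R$ is good. The claim follows.

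Recursion along the well-ordering now gives an obstructed $x\in\Rb^T$. This contradicts the hypothesis on $\C$.
\end{proof}

\begin{cor}\label{figure}
For a countable or coordinatewise gauge, every finite union $E$ of cells has a fine division.
\end{cor}
\begin{proof}
The proof of Theorem \ref{wo} is unchanged if $r$ ranges over positive functions on $T$, with $r(t)$ governing the side at $t$. Taking for $\C$ the cells that are fine for some tag, we see that every coordinatewise gauge has a fine division of $\R^T$. For countable gauges this is Theorem \ref{ctble}.

Now add to each $L(x)$ the finitely many coordinates used in $E$, and decrease $\delta$ so that every fine cell lies inside or outside $E$. The new gauge is in the same class, and any of its fine divisions contains a division of $E$.
\end{proof}

\subsection{The logical strength of $\CL$}
For a finite partial function $s:T\to2$, let $[s]$ be the set of its extensions in $2^T$. A set $P$ of such functions is \emph{unavoidable} if every finite partition of $2^T$ into sets $[s_i]$ has some $s_i\in P$. The next two lemmas hold in $\ZF$. They also hold in $\ACAo$, for $T=(0,1)$ and decidable data.

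\begin{lem}\label{cofinal}
Assume $\CL(T)$ and let $P$ be unavoidable. There is $x\in2^T$ such that every finite $L\subseteq T$ is contained in a finite $N$ with $x\rst N\in P$.
\end{lem}
\begin{proof}
Suppose not. Let $\C$ consist of the cells that miss $\{0,1\}^T$, and the cells $I[N]$ whose intersection with $\{0,1\}^T$ is $[s]$ for some $s\in2^N\setminus P$.

We check the hypothesis of $\CL(T)$. If $x(t)\notin\{0,1\}$ for some $t$, take $L=\{t\}$ and $r$ small. If $x\in\{0,1\}^T$, take $r=1$ and $L$ such that $x\rst N\notin P$ for all $N\supseteq L$. Every $(x\rst N,1)$-cell meets $\{0,1\}^T$ in $\emptyset$ or in $[x\rst N]$, so this choice works. A partition of $\R^T$ into members of $\C$ now induces a partition of $2^T$ that avoids $P$, a contradiction.
\end{proof}

By a \emph{tree} we mean a partial order in which the predecessors of each element are linearly ordered.

\begin{lem}\label{branch}
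Assume $\CL(T)$. Every tree $\mathcal T\subseteq T$ has a maximal chain.
\end{lem}
\begin{proof}
Let $P$ be the set of $s$ such that $\mathcal T\cap s^{-1}(1)$ is a maximal chain in $\mathcal T\cap\dom s$. We show that $P$ is unavoidable.

Fix a partition into sets $[s_i]$ and let $N=\mathcal T\cap\bigcup_i\dom s_i$. Adjoin a least element $\bot$ to $N$. For $n\in N\cup\{\bot\}$, let $y_n\in2^T$ be the characteristic function of $\{m\in N:m\leq n\}$, and let $s^n$ be the $s_i$ with $y_n\in[s_i]$. Call $n$ \emph{visible} if $n=\bot$ or $n\in\dom s^n$. Let $n$ be a maximal visible element.

Suppose $s^n\notin P$. Since $n$ is visible, there is $m>n$ in $N\cap\dom s^n$, and so $y_m\notin[s^n]$. Let $m'$ be the least element of $N$ with $n<m'\leq m$ and $y_{m'}\notin[s^n]$. Let $m''$ be its immediate predecessor in $N\cup\{\bot\}$. Then $y_{m''}$ and $y_{m'}$ differ only at $m'$ and lie in different pieces of the partition. Hence $m'\in\dom s^{m'}$, which contradicts the maximality of $n$. So $P$ is unavoidable.

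Take $x$ as in Lemma \ref{cofinal}. Any two elements of $\mathcal T\cap x^{-1}(1)$ are comparable. Any other element of $\mathcal T$ is incomparable with one of them. So this set is a maximal chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
One direction is Theorem \ref{wo}. For the other, let $A$ be any set. By Hartogs' theorem, the injections from ordinals into $A$ form a set, and they form a tree under extension. The union of a maximal chain is a bijection from an ordinal onto $A$.
\end{proof}

From now until the end of the proof of Theorem \ref{lower}, we work in $\ACAo+\CL((0,1))$. Using $\mu$, we code Cantor space, and finite tuples from it, injectively into $(0,1)$. Maximal chains alone do not give comprehension, since a chain of countable approximations need not exhaust the reals. We therefore construct an inner model. The passage from unique witnesses to comprehension follows the idea of \cite[V.5.2]{Sim}.

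\begin{lem}\label{extend}
Let $Q(p,q,w)$ be a decidable relation on Cantor space such that for each $p$ there is at most one $q$ with $(\exists w)Q(p,q,w)$. There is a total functional $\Phi$ such that $Q(p,q,w)$ implies $\Phi(p)=q$.
\end{lem}
\begin{proof}
Use distinct coordinates for the pairs $(p,k)$, with $k\in\N$, and for the triples $(p,q,w)$. Let $s\in P$ if $s(p,k)=q(k)$ whenever $(p,k)$ and $(p,q,w)$ are in $\dom s$ and $Q(p,q,w)$ holds. By the uniqueness of $q$, on any finite set of coordinates there is an assignment all of whose restrictions are in $P$. Hence $P$ is unavoidable. Take $x$ as in Lemma \ref{cofinal} and put $\Phi(p)(k)=x(p,k)$.
\end{proof}

Fix a set $X\subseteq\N$. View $\nu\in2^\N$ as a sequence of columns. If the $i$-th column is $\langle1\rangle*\lambda$, write $\nu[i]=\lambda$ and $\lambda\prec\nu$. Let $\hat\nu=\{\nu\}\cup\{\lambda:\lambda\prec\nu\}$. Call $\nu$ a \emph{stage} if
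\begin{enumerate}
\item[(a)] $\hat\nu$ is closed under $\prec$-predecessors and is strictly linearly ordered by $\prec$;
\item[(b)] each $\kappa\in\hat\nu$ computes $X$ and the Turing jump of every $\lambda\prec\kappa$.
\end{enumerate}
This condition is arithmetical, predecessors of stages are stages, and the stages form a tree under $\prec$. By Lemma \ref{branch} there is a maximal chain $C$ of stages. It is closed under predecessors.

\begin{lem}\label{bounded}
The chain $C$ is non-empty, and every sequence in $C$ has a strict upper bound in $C$.
\end{lem}
\begin{proof}
Given a sequence $(\kappa_n)$ in $C$, let $Y$ be a real listing $B=\bigcup_n\hat\kappa_n$. Let $\nu$ have the members of $B$ as its predecessors, and one further column $\langle0\rangle*(X\oplus Y)'$. As $\nu$ computes $Y'$, we have $\nu\notin B$. Since $B$ is closed under predecessors, $\nu$ is a stage. The case $B=\emptyset$ shows that stages exist, so $C\neq\emptyset$. If $(\kappa_n)$ had no strict upper bound in $C$, then $C\subseteq B$, and $\nu$ would lie above all of $C$. This contradicts maximality.
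\end{proof}

Let $\mathcal I$ be the class of sets computable from some member of $C$. By (b) and Lemma \ref{bounded}, $\mathcal I$ contains $X$ and is closed under join, Turing reducibility and jump. It is therefore closed under arithmetical comprehension.

\begin{thm}\label{lower}
Each axiom of $\Z_2$ holds in $(\N,\mathcal I)$.
\end{thm}
\begin{proof}
Consider formulas $\theta(\vec k,\vec\nu)$ built from arithmetical formulas by connectives, number quantifiers and quantifiers over $C$. We prove by external induction on $\theta$ that
\begin{enumerate}
\item[(1)] $\theta$ is decidable for $\vec\nu$ in $C$;
\item[(2)] for $\kappa\in C$, the set $\theta^\kappa$ of all $(\vec k,\vec\imath\,)$ such that the $\kappa[i_j]$ are defined and $\theta(\vec k,\kappa[i_1],\kappa[i_2],\dots)$ holds belongs to $\mathcal I$.
\end{enumerate}
Only the case $(\exists\lambda\in C)\theta(p,\lambda)$ needs an argument, where $p=(\vec k,\vec\nu)$. Say that $p$ is \emph{below} $\kappa$ if all entries of $\vec\nu$ are predecessors of $\kappa$.

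A \emph{selector at $\kappa\in C$} is a function $w$ defined on exactly those $p$ below $\kappa$ for which $(\exists\lambda\prec\kappa)\theta(p,\lambda)$, and such that $w(p)$ is such a $\lambda$. We code $w$ by the set of all $(\vec k,\vec\imath,j)$ with $w(\vec k,\kappa[i_1],\kappa[i_2],\dots)=\kappa[j]$. Put $(\kappa,w)<(\kappa',w')$ if $\kappa\prec\kappa'$ and $w'$ extends $w$. By (1) for $\theta$, this is a decidable partial order. It is a tree, because the domain of a selector is determined by $\kappa$ and increases with $\kappa$.

Let $C'$ be a maximal chain in this tree. By Lemma \ref{extend}, there is a total $\Phi$ extending all selectors in $C'$. We claim that the stages occurring in $C'$ are cofinal in $C$. If not, some $\kappa^*\in C$ lies strictly above all of them. Define a selector $w^*$ at $\kappa^*$ as follows. Put $w^*(p)=\Phi(p)$ if $\Phi(p)\prec\kappa^*$ and $\theta(p,\Phi(p))$ holds, and otherwise let $w^*(p)$ be the first witness listed by $\kappa^*$. Then $(\kappa^*,w^*)$ lies above all of $C'$, a contradiction.

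By the claim, every $p$ from $C$ that has a witness in $C$ is in the domain of a selector in $C'$. Hence
\[
(\exists\lambda\in C)\theta(p,\lambda)\ \leftrightarrow\ \big[\Phi(p)\in C\wedge\theta(p,\Phi(p))\big],
\]
which gives (1). For (2), the values $\Phi(p)\in C$ with $p$ below $\kappa$ can be listed in a sequence. By Lemma \ref{bounded}, they all lie below some $\kappa'\succ\kappa$ in $C$. Then $((\exists\lambda\in C)\theta)^\kappa$ is arithmetical in $\kappa$, $\kappa'$ and $\theta^{\kappa'}$, so it belongs to $\mathcal I$. This completes the induction.

A quantifier over $\mathcal I$ amounts to a quantifier over pairs $(e,\nu)\in\N\times C$ such that the $e$-th machine with oracle $\nu$ computes a set. Thus any set definable in $(\N,\mathcal I)$ with parameters is a section of some $\theta^\kappa$, and comprehension follows from (2). The induction axiom for sets is inherited from $\ACAo$.
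\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $\sigma$ be $(\forall X)(\exists Y)\theta(X,Y)$, with $\theta$ arithmetical. Suppose $\Z_2$ proves $\sigma$. Given $X$, Theorem \ref{lower} shows that $\sigma$ holds in $(\N,\mathcal I)$, which provides $Y$. So $\ACAo+\CL((0,1))$ proves $\sigma$.

Conversely, suppose $X$ is a counterexample to $\sigma$ in a model of $\Z_2$. It remains a counterexample in the submodel from (F1). Expand this submodel to a model of $\ACAo$ by (F2). There, any set $\C$ of cells is definable, and so are the notions `divisible', `obstructed' and `good' in the proof of Theorem \ref{wo}, for countable $A$.

Carry out that proof along the definable well-ordering. By induction along this ordering, the restriction of $x$ to each proper initial segment exists, is unique, and is coded by a set. At limit stages we collect the least codes of the earlier restrictions by comprehension. Hence $x$ is definable, and so belongs to the model. The model therefore satisfies $\CL((0,1))$ and $\neg\sigma$.
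\end{proof}

\section{Main results II}\label{mainII}
We now prove Theorem \ref{C}. Fine divisions exist by Corollary \ref{figure}. In Sections \ref{seccount} and \ref{seccoord}, $z$ is not real, $V$ is not constant, and $\varphi=\varphi_{z,V}$.

\subsection{Countable gauges}\label{seccount}
As in the Saks-Henstock lemma, a bound on the Riemann sums bounds the total of all local errors. We show that this would force the short-time kernel to satisfy the Chapman-Kolmogorov equation exactly, which it does not.

\begin{thm}\label{nogo1}
For every countable gauge, the Riemann sums of $\varphi$ are unbounded.
\end{thm}

Fix a countable gauge, and suppose towards a contradiction that the sums are bounded. For a cell $I$, let $S(I)$ be the set of Riemann sums over fine divisions of $I$. By Corollary \ref{figure}, applied to $I$ and to its complement, $S(I)$ is non-empty and bounded. For $\theta\in\{\pm1,\pm i\}$, put
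\[
\ell_\theta(I)=\inf_{s\in S(I)}\re(\theta s),\qquad \omega=-\sum_\theta\ell_\theta,\qquad f_\theta=\ell_\theta-\omega.
\]
Thus $\omega(I)\geq0$ is the sum of the width and the height of $S(I)$. The functions $\ell_\theta$, $-\omega$ and $f_\theta$ are subadditive. Let $\rho(u)=-D(-\omega)(u)\in[0,\infty]$, and note that $\rho(\emptyset)<\infty$.

Put $p(u)=F(u)g(u)$ for real nodes, and $p(u)=0$ for the others. If $u$ is ripe, as witnessed by $x$, then $\varphi(x,I)\in S(I)$ for all small $(u,r)$-cells $I$, and $\varphi(x,I)/|I|\to p(u)$. Hence
\begin{equation}\label{riperel}
D\ell_\theta(u)\leq\re(\theta p(u))\qquad\text{for ripe }u.
\end{equation}
Call a node $u$ \emph{discordant} if $Df_\theta(u)>\re(\theta p(u))$ for some $\theta$. Since $f_\theta\leq\ell_\theta$, no discordant node is ripe.

\begin{lem}\label{disc}
Every discordant node $u$ is real and satisfies $\rho(u)<\infty$.
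\end{lem}
\begin{proof}
By \eqref{riperel}, neither of the sets
\[
\{u:D\ell_\theta(u)=\infty\}\quad\text{and}\quad\{u\text{ not real}:D\ell_\theta(u)>0\}
\]
contains a ripe node. Both have the extension property of Lemma \ref{ripe}: the first by Lemma \ref{fatou}(i), the second by Lemma \ref{fatou}(ii) with $\psi=0$. So both are empty. A discordant node $u$ is therefore real. It also satisfies $-\infty<Df_\theta(u)\leq D\ell_\theta(u)-\rho(u)$ for some $\theta$, whence $\rho(u)<\infty$.
\end{proof}

\begin{lem}\label{super}
Let $u$ be a real node and let $M\subseteq T\setminus\dom u$ be finite. If $\psi:\R^M\to[0,\infty]$ is Borel and $\psi(y)\leq\rho(u,y)$ for all $y\in\R^M$, then $\int\psi\leq\rho(u)$.
\end{lem}
\begin{proof}
By monotone convergence, we may assume that $\psi$ is bounded and has bounded support. Apply Lemma \ref{fatou}(ii) to $-\omega$, integrating out one coordinate at a time.
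\end{proof}

\begin{lem}\label{step}
Let $u$ be a real node with $\rho(u)<\infty$, and let $t\notin\dom u$. If neither $u$ nor any extension $(u,v)$ to $t$ is discordant, then
\[
\limsup_{R\to\infty}\Big|\int_{-R}^Rp(u,v)\,dv-p(u)\Big|\leq5\rho(u).
\]
\end{lem}
\begin{proof}
Lemma \ref{fatou}(ii) gives $Df_\theta(u)\leq\liminf_R\re\big(\theta\int_{-R}^Rp(u,v)\,dv\big)$. As $u$ is not discordant, $Df_{-\theta}(u)\leq-\re(\theta p(u))$. Since $f_\theta+f_{-\theta}\geq-3\omega$, we obtain
\[
-3\rho(u)\leq Df_\theta(u)+Df_{-\theta}(u)\leq\liminf_{R\to\infty}\re\Big(\theta\Big[\int_{-R}^Rp(u,v)\,dv-p(u)\Big]\Big).
\]
This holds for all four values of $\theta$, and $3\sqrt2<5$.
\end{proof}

\begin{lem}\label{mainstep}
Let $u$ be a real node with $\rho(u)<\infty$, and let $t^*\in T$. Then $u$ has a discordant extension with $t^*$ in its domain.
\end{lem}
\begin{proof}
By Lemma \ref{super}, we may first extend $u$ so that $t^*\in\dom u$, keeping $u$ real and $\rho(u)$ finite. Choose $t\in T$ and $\Delta>0$ such that $[t-\Delta,t+\Delta]\subseteq T\setminus\dom u$.

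\emph{The defect at $t$.} The function $p$ is a product of kernels $k_\Delta(a,b)=g_\Delta(b-a)e^{-z\Delta V(a)}$, one for each pair of consecutive times. Put $W=e^{-z\Delta V}$, which is continuous and non-constant. Completing the square gives, with $\xi=(a+b)/2$,
\begin{equation}\label{ratio}
\frac{k_\Delta(a,v)\,k_\Delta(v,b)}{k_{2\Delta}(a,b)}=g_{\Delta/2}(v-\xi)\,\frac{W(v)}{W(a)}.
\end{equation}
Define the Borel function
\[
d(a,b)=\limsup_{R\to\infty}\Big|\frac1{W(a)}\int_{-R}^Rg_{\Delta/2}(v-\xi)W(v)\,dv-1\Big|.
\]
For fixed $\xi$, the integral does not depend on $a$. So $W$ is constant on the set of $a$ with $d(a,2\xi-a)=0$, and the complement of this set has positive measure. By Fubini's theorem, $\{d>0\}$ has positive measure in the plane.

Apply Lemma \ref{super} with $\psi=\infty$ on $\{d>0\}$ and $\psi=0$ elsewhere. We obtain $(a,b)$ with $d(a,b)>0$ such that the extension $u'$ of $u$ by $a$ at $t-\Delta$ and $b$ at $t+\Delta$ has $\rho(u')<\infty$. Fix $\varepsilon>0$ with $5\varepsilon<d(a,b)$.

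\emph{Amplification.} Let $t'$ be the next point of $\dom u\cup\{\tau\}$ after $t+\Delta$, and let $b'$ be the value there. Let $M$ consist of $n$ points dividing $(t+\Delta,t')$ into parts of equal length $h$. For $y\in\R^M$ we have
\[
p(u',y)=c\prod_{j=0}^nk_h(y_j,y_{j+1}),\qquad y_0=b,\quad y_{n+1}=b',
\]
where $c\neq0$ does not depend on $n$ or $y$. We claim that $\int|p(u',y)|\,dy\to\infty$ as $n\to\infty$.

If $\re z=0$, the integrand is a positive constant, so the integral is infinite. If $\re z>0$, fix $B$ such that the Brownian bridge from $b$ to $b'$ with kernel $g^*$ stays in $[-B,B]$ with positive probability. On $[-B,B]^M$, the product of the potential factors is bounded away from zero, uniformly in $n$. By \eqref{abs}, the integral is then at least $c'\chi^{n+1}$, for some $c'>0$ independent of $n$. The claim follows.

For large $n$, Lemma \ref{super} therefore gives $y\in\R^M$ such that $u''=(u',y)$ satisfies $\rho(u'')<\varepsilon|p(u'')|$. By \eqref{ratio}, the extensions of $u''$ to $t$ satisfy
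\[
\limsup_{R\to\infty}\Big|\int_{-R}^Rp(u'',v)\,dv-p(u'')\Big|=d(a,b)\,|p(u'')|>5\rho(u'').
\]
By Lemma \ref{step}, $u''$ or one of these extensions is discordant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo1}]
Lemma \ref{mainstep}, applied to the empty node, shows that discordant nodes exist. By Lemmas \ref{disc} and \ref{mainstep}, they satisfy the hypothesis of Lemma \ref{ripe}. So some discordant node is ripe, which is impossible.
\end{proof}

\begin{rem}[Continuous tags]
The integrand in \cite[\S3]{NJ} uses the exact integral $\int V(x(t))\,dt$ for continuous tags $x$, and vanishes at all other tags. This does not help. In Lemma \ref{ripe}, $x$ is arbitrary outside a countable set, so it can be taken discontinuous. The proof of Theorem \ref{ctble} then gives, for every countable gauge, a fine division with only discontinuous tags. For countable gauges, that integrand can thus have no integral other than zero.
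\end{rem}

\subsection{Coordinatewise gauges}\label{seccoord}
Here two tags suffice. We find many disjoint cells that are fine for both tags and on which $G$ has large variation.

\begin{thm}\label{nogo2}
For every coordinatewise gauge, the Riemann sums of $\varphi$ are unbounded.
\end{thm}
\begin{proof}
\emph{Step 1: two tags.} There is $x:T\to\R$ whose graph is not meagre in $T\times\R$. Indeed, by the Kuratowski-Ulam theorem, each meagre $F_\sigma$ set has continuum many vertical sections different from $\R$. So we can avoid the continuum many such sets one by one, each time at a fresh argument.

Fix $s_0\in T$, and let $x_v$ be $x$ with its value at $s_0$ changed to $v$. The function $V$ is injective on some uncountable set of reals. On an uncountable bounded subset of it, $\delta(x_v,s_0)$ is bounded away from zero. We can therefore choose $v<v'$ with
\[
v'-v<\min\{\delta(x_v,s_0),\delta(x_{v'},s_0)\},\qquad 0<|z|\,\tau\,|V(v)-V(v')|<2\pi.
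\]
Since the graph of $x$ is not meagre, there is $r>0$ such that
\[
\Gamma=\{(t,x(t)):t\neq s_0,\ \delta(x_v,t)>r,\ \delta(x_{v'},t)>r\}
\]
is dense in an open rectangle $(t_-,t_+)\times J$. Shrinking the rectangle, we may assume that $J$ has length less than $r$, and that $[t_-,t_+]\subseteq T$ misses $L(x_v)\cup L(x_{v'})\cup\{s_0\}$. Put
\[
N_0=L(x_v)\cup L(x_{v'})\cup\{s_0,t_-,t_+\}.
\]
Let $I^0[N_0]$ have the side $(v,v']$ at $s_0$, and short sides $(x(t),x(t)+\varepsilon]$ elsewhere, so that it is fine for both tags.

Call a cell \emph{admissible} if it arises from $I^0$ by adding sides at times $t\in(t_-,t_+)$ with $(t,x(t))\in\Gamma$, each contained in $J$ and having $x(t)$ as an end point. An admissible cell $I[N]$ is fine for both tags. Let $\Delta$ be the distance from $s_0$ to the next point of $N_0\cup\{\tau\}$. Then
\[
F(x_v\rst N)/F(x_{v'}\rst N)=e^{-z\Delta(V(v)-V(v'))}\neq1.
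\]
Also, $|F(x_{v'}\rst N)|$ is bounded away from zero, as the values of $x_{v'}\rst N$ lie in a fixed bounded set. So there is $c>0$ with
\begin{equation}\label{twotags}
|\varphi(x_v,I)-\varphi(x_{v'},I)|\geq c\,|G(I)|\qquad\text{for all admissible }I.
\end{equation}

\emph{Step 2: large variation.} Let $U_s$ be the strongly continuous contraction semigroup on $L^2(\R)$ with kernel $g_s$. Let $\alpha(y)$ be the integral of the kernels from time $0$ to time $t_-$ over the sides of $I^0$ before $t_-$, multiplied by the indicator of $I^0_{t_-}$ at $y$. Define $\beta$ in the same way from time $\tau$ back to time $t_+$.

For $s>0$, the operator $U_s$ maps non-zero compactly supported functions to non-zero real-analytic ones. Hence $\alpha$ and $\beta$ are non-zero, by induction on the number of sides. For $s\in(t_-,t_+)$, the functions $\alpha_s=U_{s-t_-}\alpha$ and $\beta_s=U_{t_+-s}\beta$ are non-zero and real-analytic, and they are jointly continuous in time and space. If $I$ arises from $I^0$ by adding bounded sides $J_1,\dots,J_n$ at times $s_1<\dots<s_n$ in $(t_-,t_+)$, then
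\begin{equation}\label{op}
G(I)=\int\beta_{s_n}\cdot\mathbf 1_{J_n}U_{s_n-s_{n-1}}\cdots\mathbf 1_{J_2}U_{s_2-s_1}\mathbf 1_{J_1}\alpha_{s_1}.
\end{equation}
The right-hand side is continuous in the times and in the end points of the sides, also when times coincide.

Choose $[q,q']\subseteq J$, $\eta>0$ and an open interval of times on which $|\alpha_s|,|\beta_s|\geq\eta$ throughout $[q,q']$. For times $s_1<\dots<s_n$ in this interval, consider
\[
\int_{[q,q']^n}|\alpha_{s_1}(y_1)\beta_{s_n}(y_n)|\prod_{j=1}^{n-1}|g_{s_{j+1}-s_j}(y_{j+1}-y_j)|\,dy.
\]
If $\re z=0$ and $n=2$, this tends to infinity as $s_2-s_1\to0$. If $\re z>0$, then by \eqref{abs} its lower limit, as the times coalesce, is at least $\eta^2\chi^{n-1}(q'-q)$. In both cases it can be made larger than any given $B$.

Fix such times, and take a sufficiently fine subdivision $q=q_0<\dots<q_m=q'$. Consider the $m^n$ cells obtained from $I^0$ by adding one side $(q_{k-1},q_k]$ at each time $s_j$. The sum of $|G|$ over these cells exceeds $B$.

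\emph{Step 3: making the cells admissible.} For each $j$, choose times $s_{j,1}<\dots<s_{j,m}$ such that, with $q_{j,k}=x(s_{j,k})$, the point $(s_{j,k},q_{j,k})$ lies in $\Gamma$ and is close to $(s_j,q_k)$. In each cell from Step 2, replace the side $(q_{k-1},q_k]$ at time $s_j$ by the sides
\[
(q_{j,i},q']\ \text{ at time }s_{j,i}\text{ for }i<k,\qquad (q_{k-1},q_{j,k}]\ \text{ at time }s_{j,k}.
\]
The resulting cells are admissible. They are pairwise disjoint, since the choices $k<k'$ at $s_j$ give disjoint sides at $s_{j,k}$. As the chosen points tend to $(s_j,q_k)$, the value of $G$ on each new cell tends to its value on the old one, by \eqref{op}. So there are disjoint admissible cells $I^1,\dots,I^l$ with $\sum_i|G(I^i)|>B$.

Tag these cells with $x_v$, and complete them to a fine division by Corollary \ref{figure}. Any finite family of complex numbers has a subfamily whose sum has modulus at least a quarter of the sum of all the moduli. By \eqref{twotags}, changing the tag to $x_{v'}$ on a suitable subfamily of the $I^i$ changes the Riemann sum by at least $cB/4$. Since $B$ was arbitrary, the sums are unbounded.
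\end{proof}

\subsection{Imaginary time}
The following theorem completes the proof of Theorem \ref{C}.

\begin{thm}\label{imag}
Let $z>0$ and let $V$ be continuous and bounded below. Let $\mathbf w$ be the Brownian bridge measure on continuous paths with finite-dimensional densities $g$. Then $\varphi_{z,V}$ is integrable, using constant gauges, to
\[
\int\exp\Big(-z\int_0^\tau V(y(t))\,dt\Big)\,d\mathbf w(y).
\]
\end{thm}
\begin{proof}
Let $\gamma_n$ be the constant gauge with $L=\{k\tau2^{-n}:0<k<2^n\}$ and $\delta=1/n$. For each $n$, take any $\gamma_n$-fine division. Its Riemann sum is $\int\Psi_n\,d\mathbf w$, where $\Psi_n(y)$ is $F(x\rst N)$ for the pair $(x,I[N])$ with $y\in I$, or $0$ if $x\rst N$ is not real.

Fix a continuous path $y$. For $n>\sup|y|$, the node $x\rst N$ is real and within $1/n$ of $y\rst N$, and $N$ has mesh at most $\tau2^{-n}$. So $\Psi_n(y)$ tends to $\exp(-z\int_0^\tau V(y(t))\,dt)$. Bounded convergence gives the stated limit. As the divisions were arbitrary, the theorem follows.
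\end{proof}

\begin{rem}[On Feferman's thesis]
The challenge to Feferman's thesis in \cite[\S3.3]{NS} assumes that the real-time path integral is a gauge integral. For arbitrary gauges, the definition of that integral is vacuous by Theorem \ref{A}. For countable or coordinatewise gauges, the integral does not exist by Theorem \ref{C}, even for the harmonic oscillator. In imaginary time it does exist, but constant gauges suffice, and these have fine divisions without any appeal to compactness. The theorems of \cite{NS} on the unit interval are unaffected.

Our negative results concern these three classes of gauges, and Theorem \ref{C} concerns the integrand of Section \ref{prelim}. We make no claim about other classes of gauges, or about definitions of the path integral by operator limits or oscillatory integrals.

On the other hand, Theorem \ref{B} confirms the main message of \cite{NS} in a stronger sense. On path space, the Cousin lemma in the form $\CL$ has the consistency strength of full second-order arithmetic.
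\end{rem}

\end{document}
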